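\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof for radial multipliers]{Radial multipliers on relative Fock spaces and amalgamated free products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deprez proved that a trace class condition on a Hankel matrix makes a radial multiplier completely bounded on every amalgamated free product of finite von Neumann algebras. He deduced this from a theorem on relative Fock spaces. We give short proofs of both theorems, with the same bounds. Cutting a word after its $j$-th letter defines isometries with orthogonal ranges, and the multiplier is obtained by pairing them with the Hankel matrix. For amalgamated free products, the only computation is the reduction of a product of two words.
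\end{abstract}

\maketitle

\section*{Introduction}

Let $\psi:\IN\to\IC$ be a function. On an operator algebra that is densely spanned by words, the radial multiplier with symbol $\psi$ multiplies each word of length $n$ by $\psi(n)$. Its complete boundedness is governed by the Hankel matrices
\begin{gather*}
H_\psi=\big(\psi(i+j)-\psi(i+j+2)\big)_{i,j\geq0},\\
K_\psi=\big(d(i+j)\big)_{i,j\geq0},\qquad \widetilde K_\psi=\big(d(i+j+1)\big)_{i,j\geq0},
\end{gather*}
where $d(N)=\psi(N)-\psi(N+1)$. We write $\psi\in\cC$ if $H_\psi$ is trace class. Then $\psi(n)-c_+-(-1)^nc_-\to0$ for unique constants $c_\pm$. We write $\psi\in\cC'$ if $K_\psi$ is trace class. Then its submatrix $\widetilde K_\psi$ is trace class too, and $c=\lim_n\psi(n)$ exists. The two classes are normed by
\[
\norm{\psi}_{\cC}=\norm{H_\psi}_1+\abs{c_+}+\abs{c_-},\qquad
\norm{\psi}_{\cC'}=\norm{K_\psi}_1+\norm{\widetilde K_\psi}_1+\abs{c}.
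\]

Haagerup, Steenstrup and Szwarc \cite{HSS} identified $\cC$ as the class of radial Schur multipliers on homogeneous trees, and Wysocza\'nski \cite{Wy} found the class $\cC'$ for free products of groups. For free products of operator algebras, Ricard and Xu \cite{RX} estimated the projections onto words of a given length, and Haagerup and M\"oller \cite{HM} obtained the bound $\norm{\psi}_{\cC'}$. M\"oller \cite{Mo} allowed amalgamation over a subfactor of integer index. Deprez \cite{De} removed all restrictions on the amalgam. We reprove his two theorems; the notation is explained in Sections \ref{sect:fock} and \ref{sect:afp}.

\begin{theorem}[Deprez; see Theorems \ref{thm:fock} and \ref{thm:afp}]\leavevmode
\begin{enumerate}
\item Let $\cF_M(H,F)$ be a relative Fock space, where $F$ is a projection and $F\otimes1$ commutes with $1\otimes F$. For $\psi\in\cC$, the radial multiplier on $\cB_M(\cF_M(H,F))$ exists as a normal map of completely bounded norm at most $\norm{\psi}_{\cC}$.
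\item For $\psi\in\cC'$, the radial multiplier on an amalgamated free product of tracial von Neumann algebras exists as a normal map of completely bounded norm at most $\norm{\psi}_{\cC'}$.
\end{enumerate}
\end{theorem}

In \cite{De}, part (1) is proved by the method of \cite{HM}, with a module basis, right creation operators, the iterates of a completely positive map, and weighted diagonal operators. Most of that paper serves the passage from (1) to (2). It builds a relative Gaussian algebra, proves product formulas for its Wick words, and identifies the amalgamated free product with a corner of such an algebra.

We use none of these tools. Let $V_j$ cut a word of length $r$ after its $j$-th letter and record the integer $r-j$:
\[
V_j(u_1\cdots u_r)=u_1\cdots u_j\otimes u_{j+1}\cdots u_r\otimes\delta_{r-j}.
\]
We allow $j>r$, in which case the second piece is empty and $r-j$ is negative. The $V_j$ are isometries with orthogonal ranges, so $x\mapsto\sum h_{ij}V_i^*(x\otimes1\otimes 1)V_j$ has completely bounded norm at most $\norm{h}_1$. For (1), the terms of this sum are read off from the definition of the creation operators. For (2), the trace turns the matrix coefficient of $V_i^*(x\otimes1\otimes 1)V_j$ at two words $u,v$ into either $0$ or
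\[
\tau\big(x\,Q_{i+j}(uv^*)\big),
\]
where $Q_N$ is the truncation to length at most $N$. This identity holds for every $x$, and it is the main saving. We never decompose $x$ into creation, diagonal and annihilation parts, and we do not need (1) to prove (2). Both proofs end with a telescoping sum.

The ingredients have the following precedents. The $V_j$ play the role of the successive vertices on a ray to a fixed end of the tree in \cite{HSS}. Partial isometries that cut words are used in \cite[Section 3]{RX}. Houdayer and Ricard \cite{HR} obtain radial multipliers on the scalar full Fock space by tensoring with the unilateral shift and applying a functional. Lemma \ref{lem:cut} is a spatial form of their idea, and can be read as a Poisson transform in the sense of \cite{Po,Vi}. Our use of two sums in (2), one of which records the algebra containing a letter, corresponds to the two families of maps in \cite[Section 4]{HM}. Lemma \ref{lem:reduce} is the usual reduction of a product of words; compare \cite[Section 3]{DHR}.

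\section{Preliminaries and Notation}

We let $\IN=\{0,1,2,\ldots\}$. Inner products are linear in the second variable, and ``normal'' means ultraweakly continuous. The symbol $[S]$ is $1$ if the statement $S$ holds and $0$ otherwise.

\subsection{Trace class matrices}
Every diagonal of a trace class matrix is absolutely summable. This gives the constants $c_\pm$ and $c$ above, together with the formulas
\begin{align}
\sum_{k\geq0}(H_\psi)_{m+k,n+k}&=\psi(m+n)-c_+-(-1)^{m+n}c_-&&(\psi\in\cC),\label{eq:tel1}\\
\sum_{N\geq n}d(N)&=\psi(n)-c&&(\psi\in\cC').\label{eq:tel2}
\end{align}
The following standard fact is the only norm estimate we need.

\begin{lemma}\label{lem:slice}
Let $\pi:A\to\cB(\cK)$ be a normal representation of a von Neumann algebra, let $V_j:\cH\to\cK$ $(j\in\IN)$ be isometries with orthogonal ranges, and let $h=(h_{ij})$ be a trace class matrix. Then
\[
\Theta(x)=\sum_{i,j}h_{ij}V_i^*\pi(x)V_j,
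\]
understood as the norm limit of the sums over $i,j\leq N$, defines a normal map $A\to\cB(\cH)$ with $\norm{\Theta}_{cb}\leq\norm{h}_1$.
\end{lemma}

\begin{proof}
The formula $V(\xi\otimes\delta_j)=V_j\xi$ defines an isometry $\cH\otimes\ell^2(\IN)\to\cK$. Let $\omega$ be the normal functional on $\cB(\ell^2(\IN))$ that sends the matrix unit $e_{ij}$ to $h_{ij}$. The slice map $\id\otimes\omega$ is normal, with completely bounded norm at most $\norm{\omega}=\norm{h}_1$. Put $\Theta(x)=(\id\otimes\omega)(V^*\pi(x)V)$. The series converges to $\Theta(x)$ because the square truncations of $h$ converge to $h$ in trace norm.
\end{proof}

\subsection{Bimodules}
For a Hilbert $M$-$M$ bimodule $H$, let $\cB_M(H)$ be the commutant of the right action. We use only the basic properties of the Connes tensor product \cite[Section IX.3]{Ta}. It is associative and functorial, it distributes over direct sums, and $\Lp^2(M)$ is its unit. Moreover, $x\mapsto x\otimes1$ is a normal $*$-homomorphism $\cB_M(H)\to\cB_M(H\otimes_MH')$.

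If $(M,\tau)$ is tracial and $E:M\to P$ is the trace preserving conditional expectation onto a subalgebra, then $\Lp^2(M)\otimes_P\Lp^2(M)$ is densely spanned by vectors $a\otimes b$ with $a,b\in M$, and
\begin{equation}\label{eq:connes}
\ip{a\otimes b}{a'\otimes b'}=\tau\big(b^*E(a^*a')b'\big).
\end{equation}

\section{The relative Fock Space}\label{sect:fock}

Fix a von Neumann algebra $M$, a Hilbert $M$-$M$ bimodule $H$, and a bimodular projection $F$ on $H\otimes_MH$ such that $F\otimes1$ and $1\otimes F$ commute. We recall the definitions of \cite{De} and make them explicit in this case.

Let $H^{(n)}$ be the $n$-th tensor power of $H$ over $M$, with $H^{(0)}=\Lp^2(M)$, and let $1_n$ be its identity operator. On $H^{(n)}$ we have commuting projections $F_i=1_{i-1}\otimes F\otimes1_{n-i-1}$ for $1\leq i<n$. For a permutation $\sigma\in S_n$ with shortest expression $t_{i_1}\cdots t_{i_l}$ in the transpositions $t_i=(i,i+1)$, put $F_\sigma=(-1)^lF_{i_1}\cdots F_{i_l}$. Let $D_n=\sum_\sigma F_\sigma$. The bimodule $H_F^{(n)}$ is the separated completion of $H^{(n)}$ for $\ip{\cdot}{D_n\,\cdot}$, and the relative Fock space is
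\[
\cF=\cF_M(H,F)=\bigoplus_{n\geq0}H_F^{(n)}.
\]

As observed in \cite{De}, $D_n$ equals the projection $p_n=\prod_i(1-F_i)$. To check this, fix $J\subset\{1,\ldots,n-1\}$ and restrict to the joint eigenspace on which $F_i=[i\in J]$. There $F_\sigma$ is the sign of $\sigma$ if $\sigma$ lies in the subgroup generated by $\{t_i: i\in J\}$, and is $0$ otherwise. The signs sum to $0$ unless $J$ is empty.

Thus $H_F^{(n)}=p_nH^{(n)}$. Since $p_{n+k}\leq p_n\otimes p_k$, we have
\begin{equation}\label{eq:sub}
H_F^{(n+k)}\subset H_F^{(n)}\otimes_MH_F^{(k)},
\end{equation}
and the concatenation map in the other direction, called $I_{n,k}$ in \cite{De}, is the orthogonal projection. The creation operator $L(T)\in\cB_M(\cF)$ of a bounded right $M$-linear map $T:H_F^{(n)}\to H_F^{(m)}$ is by definition $0$ in degrees below $n$ and $I_{m,k}(T\otimes1)I_{n,k}^*$ in degree $n+k$. That is,
\begin{equation}\label{eq:L}
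L(T)\xi=p_{m+k}(T\otimes1_k)\xi\qquad(\xi\in H_F^{(n+k)}).
\end{equation}
For $n=m=0$ this gives the left action of $M$. If $L(\xi)$ denotes the creation operator of the map $\Lp^2(M)\to H$ given by a left-bounded vector $\xi$, then $L(\xi_1)\cdots L(\xi_m)L(\eta_n)^*\cdots L(\eta_1)^*$ is also of the form \eqref{eq:L}, with $T$ its restriction to $H_F^{(n)}$.

\section{Proof of the Main Result}\label{sect:main}

\begin{theorem}[{\cite[Theorem 3.1]{De}}]\label{thm:fock}
Let $M$, $H$ and $F$ be as in Section \ref{sect:fock}, and let $\psi\in\cC$. Exactly one normal map $\Phi_\psi:\cB_M(\cF)\to\cB_M(\cF)$ satisfies
\[
\Phi_\psi(L(T))=\psi(m+n)L(T)
\]
for all $m,n\in\IN$ and all bounded right $M$-linear $T:H_F^{(n)}\to H_F^{(m)}$. It is completely bounded, and $\norm{\Phi_\psi}_{cb}\leq\norm{\psi}_{\cC}$.
\end{theorem}

Represent $\cB_M(\cF)$ on $\cK=(\cF\otimes_M\cF)\otimes\ell^2(\IZ)$ by $\pi(x)=x\otimes1\otimes1$. Given $j\in\IN$ and $\xi\in H_F^{(r)}$, put $k=\max(r-j,0)$. By \eqref{eq:sub} we may view $\xi$ as a vector of $H_F^{(r-k)}\otimes_MH_F^{(k)}\subset\cF\otimes_M\cF$, and we set
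\[
V_j\xi=\xi\otimes\delta_{r-j}.
\]
This defines right $M$-linear isometries $V_j:\cF\to\cK$. Their ranges are orthogonal, because the total degree $r$ and the label $r-j$ determine $j$.

\begin{lemma}\label{lem:cut}
For $T$ as in the theorem and $i,j\in\IN$,
\[
V_i^*\pi(L(T))V_j=[\,i-m=j-n\geq0\,]\,L(T).
\]
\end{lemma}

\begin{proof}
Let $\xi\in H_F^{(r)}$ and $\eta\in H_F^{(s)}$. Both $L(T)$ and $\pi(L(T))$ raise the total degree by $m-n$, so we may assume $s-m=r-n$. We must then show that
\[
\ip{V_i\eta}{\pi(L(T))V_j\xi}=[s-i=r-j]\,[j\geq n]\,\ip{\eta}{L(T)\xi}.
\]
If $s-i\neq r-j$, the labels are orthogonal and both sides vanish. Otherwise $\xi$ and $\eta$ are cut with the same $k$, and the first leg of $V_j\xi$ has degree $r-k=\min(j,r)$. If this is less than $n$, both sides vanish again. In the remaining case, \eqref{eq:L} shows that the two sides are
\[
\ip{\eta}{(p_{s-k}\otimes1_k)(T\otimes1_{r-n})\xi}\qquad\text{and}\qquad\ip{\eta}{p_s(T\otimes1_{r-n})\xi}.
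\]
They are equal because both projections fix $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fock}]
Let $U$ act as $(-1)^r$ on $H_F^{(r)}$, and put
\[
\Phi_\psi(x)=c_+x+c_-UxU+\sum_{i,j}(H_\psi)_{ij}V_i^*\pi(x)V_j.
\]
Every term is right $M$-linear. By Lemma \ref{lem:slice}, $\Phi_\psi$ is normal and $\norm{\Phi_\psi}_{cb}\leq\norm{\psi}_{\cC}$. Lemma \ref{lem:cut} and \eqref{eq:tel1} give
\[
\Phi_\psi(L(T))=\Big(c_++(-1)^{m+n}c_-+\sum_{k\geq0}(H_\psi)_{m+k,n+k}\Big)L(T)=\psi(m+n)L(T).
\]

For uniqueness, let $T':H_F^{(n+1)}\to H_F^{(m+1)}$ be the restriction of $L(T)$. By \eqref{eq:L}, the operator $L(T)-L(T')$ equals $T$ in degree $n$ and $0$ in all other degrees. So the span of the creation operators contains every element of $\cB_M(\cF)$ with finitely many nonzero blocks, and is ultraweakly dense.
\end{proof}

\section{Amalgamated free products}\label{sect:afp}

This section is independent of Sections \ref{sect:fock} and \ref{sect:main}. Let $(M_\alpha)_{\alpha\in I}$ be von Neumann algebras with faithful normal tracial states that agree on a common von Neumann subalgebra $P$. Let $(M,\tau)$ be their amalgamated free product over $P$, and let $E:M\to P$ be the trace preserving conditional expectation.

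A \emph{letter} of \emph{colour} $\alpha$ is an element of $M_\alpha\cap\ker E$. A \emph{reduced word} of length $n\geq1$ is a product of $n$ letters in which neighbours have different colours. The reduced words of length $0$ are the elements of $P$. By the construction of $M$, the reduced words span an ultraweakly dense $*$-subalgebra $M^0$, and words of different lengths are orthogonal in $\Lp^2(M)$.

\begin{theorem}[{\cite[Theorem 4.1]{De}}]\label{thm:afp}
Let $\psi\in\cC'$. Exactly one normal map $\Psi_\psi:M\to M$ satisfies $\Psi_\psi(x)=\psi(n)x$ for all $n\in\IN$ and all reduced words $x$ of length $n$. It is completely bounded, and $\norm{\Psi_\psi}_{cb}\leq\norm{\psi}_{\cC'}$.
\end{theorem}

Let $Q_N:M^0\to M^0$ fix the reduced words of length at most $N$ and kill the longer ones. Then $Q_0=E$ on $M^0$. If $x$ is a reduced word of length $n$, orthogonality gives
\begin{equation}\label{eq:orth}
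\tau(xQ_N(y))=[N\geq n]\,\tau(xy)\qquad(y\in M^0).
\end{equation}

Each reduced word $u=u_1\cdots u_r$ is taken together with its list of letters and their colours. For $0\leq j<r$ put $u_{\leq j}=u_1\cdots u_j$ and $u_{>j}=u_{j+1}\cdots u_r$, an empty product being $1$. For $j\geq r$ put $u_{\leq j}=u$ and $u_{>j}=1$. Let $\gamma_j(u)$ be the colour of $u_j$ if $1\leq j\leq r$, and a fixed extra symbol $\circ$ if $j>r$. We write $u_{\leq j}^*$ for $(u_{\leq j})^*$, and likewise $u_{>j}^*$.

\begin{lemma}\label{lem:reduce}
Let $u,v$ be reduced words of lengths $r,s$. Then $Q_N(uv^*)=0$ for $N<\abs{r-s}$. If $i,j\in\IN$ and $r-j=s-i$, then
\begin{align}
Q_{i+j}(uv^*)&=u_{\leq j}\,E(u_{>j}v_{>i}^*)\,v_{\leq i}^*,\label{eq:even}\\
Q_{i+j-1}(uv^*)&=[\gamma_j(u)=\gamma_i(v)]\,Q_{i+j}(uv^*)\qquad\text{when }i,j\geq1.\label{eq:odd}
\end{align}
\end{lemma}

\begin{proof}
We reduce $uv^*$ from the middle. With $t=\min(r,s)$, define $b_k\in P$ and $y_k\in M^0$ for $0\leq k\leq t$ by
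\[
b_0=1,\qquad b_{k+1}=E(u_{r-k}b_kv_{s-k}^*),\qquad y_k=u_{\leq r-k}\,b_k\,v_{\leq s-k}^*.
\]
Let $k<t$. If $u_{r-k}$ and $v_{s-k}$ have different colours, then $y_k$ is reduced of length $r+s-2k$ and $y_{k+1}=0$. If they have the same colour, then $u_{r-k}b_kv_{s-k}^*-b_{k+1}$ is a letter of that colour, so $y_k-y_{k+1}$ is reduced of length $r+s-2k-1$. Hence
\[
uv^*=(y_0-y_1)+\cdots+(y_{t-1}-y_t)+y_t
\]
is a sum of reduced words of decreasing lengths, the last of which is $\abs{r-s}$. This proves the first claim and shows that $Q_{r+s-2k}(uv^*)=y_k$. For $k<t$, it also shows that $Q_{r+s-2k-1}(uv^*)$ is $y_k$ if the two colours agree and $0$ if they do not.

Applied to the last $k$ letters of $u$ and $v$, the formula for $Q_0$ gives $b_k=E(u_{>r-k}v_{>s-k}^*)$. Taking $k=r-j$, we obtain \eqref{eq:even} and \eqref{eq:odd} for $j\leq r$. For $j>r$, both sides of both formulas equal $uv^*$.
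\end{proof}

Let $\cK=(\Lp^2(M)\otimes_P\Lp^2(M))\otimes\ell^2(\IZ)$. For a reduced word $u$ of length $r$, put
\begin{align*}
V_ju&=u_{\leq j}\otimes u_{>j}\otimes\delta_{r-j}\ \in\cK&&(j\geq0),\\
W_ju&=V_ju\otimes\delta_{\gamma_j(u)}\ \in\cK\otimes\ell^2(I\sqcup\{\circ\})&&(j\geq1).
\end{align*}
The algebra $M$ acts normally on both spaces by left multiplication on the first leg.

\begin{lemma}\label{lem:coef}
For every $x\in M$ and all reduced words $u,v$ of lengths $r,s$,
\begin{align*}
\ip{V_iv}{xV_ju}&=[r-j=s-i]\;\tau\big(xQ_{i+j}(uv^*)\big),\\
\ip{W_iv}{xW_ju}&=[r-j=s-i]\;\tau\big(xQ_{i+j-1}(uv^*)\big).
\end{align*}
Each of $(V_j)_{j\geq0}$ and $(W_j)_{j\geq1}$ extends to a family of isometries on $\Lp^2(M)$ with orthogonal ranges.
\end{lemma}

\begin{proof}
Because of the labels in $\ell^2(\IZ)$, we may assume $r-j=s-i$. By \eqref{eq:connes}, the trace property and the identity $\tau(E(a)b)=\tau(aE(b))$,
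\[
\ip{V_iv}{xV_ju}=\tau\big(E(v_{\leq i}^*xu_{\leq j})\,u_{>j}v_{>i}^*\big)=\tau\big(x\,u_{\leq j}E(u_{>j}v_{>i}^*)v_{\leq i}^*\big).
\]
The first formula is now \eqref{eq:even}, and the second follows from \eqref{eq:odd}.

For $x=1$, both right-hand sides equal $[r-j=s-i]\ip{v}{u}$ by \eqref{eq:orth}. This is $[i=j]\ip{v}{u}$, since $\ip{v}{u}=0$ unless $r=s$. So $V_j$ and $W_j$ extend to well-defined linear isometries, and the ranges in each family are orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:afp}]
Define $\Psi_\psi:M\to\cB(\Lp^2(M))$ by
\[
\Psi_\psi(x)=cx+\sum_{i,j\geq0}d(i+j)\,V_i^*xV_j+\sum_{i,j\geq1}d(i+j-1)\,W_i^*xW_j.
\]
The two coefficient matrices are $K_\psi$ and $\widetilde K_\psi$. By Lemma \ref{lem:slice}, $\Psi_\psi$ is normal and $\norm{\Psi_\psi}_{cb}\leq\norm{\psi}_{\cC'}$.

Let $x,u,v$ be reduced words of lengths $n,r,s$. Only pairs with $r-j=s-i$ contribute to $\ip{v}{\Psi_\psi(x)u}$. Over these pairs, $i+j$ runs through $\abs{r-s},\abs{r-s}+2,\ldots$ in the first sum, and $i+j-1$ runs through $\abs{r-s}+1,\abs{r-s}+3,\ldots$ in the second. So each $N\geq\abs{r-s}$ occurs exactly once, while $Q_N(uv^*)=0$ for smaller $N$. By Lemma \ref{lem:coef}, \eqref{eq:orth} and \eqref{eq:tel2},
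\begin{align*}
\ip{v}{\Psi_\psi(x)u}&=c\,\tau(xuv^*)+\sum_{N\geq0}d(N)\,\tau\big(xQ_N(uv^*)\big)\\
&=\Big(c+\sum_{N\geq n}d(N)\Big)\tau(xuv^*)=\psi(n)\ip{v}{xu}.
\end{align*}
Thus $\Psi_\psi(x)=\psi(n)x$. As $M^0$ is ultraweakly dense in $M$, normality gives both $\Psi_\psi(M)\subset M$ and uniqueness.
\end{proof}

\begin{remark}
M\"oller \cite{Mo} asks about more general amalgamated free products. The proof above also works for arbitrary faithful normal conditional expectations $M_\alpha\to P$, with $P$ $\sigma$-finite. Replace $\tau$ by a faithful normal state $\varphi=\varphi\circ E$. Its modular group $\sigma$ commutes with $E$ and preserves each $M_\alpha$ \cite{Ue}. Hence the words with entire analytic letters, together with the entire analytic elements of $P$, are total in $\Lp^2(M,\varphi)$, and we use only these for $u$ and $v$. The element $v^\flat=\sigma_{-\mathrm{i}}(v^*)=v_s^\flat\cdots v_1^\flat$ is a reduced word with the same colours as $v^*$, and $\varphi(v^*y)=\varphi(yv^\flat)$ for all $y\in M$. We used the trace property only to move $v^*$, $v_{\leq i}^*$ or $v_{>i}^*$ from the left end of a product to the right end. So Lemma \ref{lem:coef} and the proof of the theorem hold with $uv^\flat$ in place of $uv^*$.
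\end{remark}

\end{document}
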